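\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=1.09in]{geometry}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=3pt,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
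\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\core}{\operatorname{Core}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}

\title[Linear-by-cyclic groups]{Residual finiteness of finitely presented linear-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a finitely presented group is residually finite if it has a linear normal subgroup with infinite cyclic quotient. The normal subgroup need not be finitely generated, and it may be linear over any reduced commutative ring. In characteristic zero the group is also virtually torsion-free. This extends the theorem of Borisov and Sapir from ascending to arbitrary HNN extensions with linear kernel. Finite presentability cannot be weakened to finite generation: we construct a finitely generated cyclic extension of a unipotent complex linear group that is not residually finite.
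There are two steps. The representations of the normal subgroup solve a finite system of difference equations, and we show that an element survives in a finite quotient exactly when one representation detects a positive proportion of its shifts. This rests on Noetherian induction in a fixed truncation of the system, on generic freeness and going-down, and on Hrushovski's theorem on Frobenius correspondences. The action on the Bass--Serre tree then supplies such a representation for every nontrivial element.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Mal'cev, finitely generated linear groups are residually finite \cite{Malcev40}. The same holds for a semidirect product $N\rtimes\ZZ$ of such a group $N$ with the integers, because $N$ has only finitely many subgroups of each finite index \cite{Malcev58}. However, the kernel of a map from a finitely presented group onto $\ZZ$ need not be finitely generated. The integers may then permute infinitely many subgroups of the same index, and there is no evident reason for a finite orbit to exist.

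Two important cases with infinitely generated kernel have been settled. Baumslag proved that finitely generated cyclic extensions of free groups are residually finite \cite{Baumslag}. Borisov and Sapir, answering a question of Moldavanskii, proved residual finiteness for ascending HNN extensions of finitely generated free groups. Using Hrushovski's work on the Frobenius \cite{Hrushovski}, they extended this to ascending HNN extensions of all finitely generated linear groups \cite{BorisovSapir}. These groups need not be linear \cite{DrutuSapir}, and the theorem fails if the base group is only assumed residually finite \cite{SapirWise}. In both positive results the kernel of the map to $\ZZ$ is linear. This leaves the general question:
\begin{quote}
\emph{Is a finitely generated, or at least a finitely presented, cyclic extension of a linear group residually finite?}
\end{quote}
To our knowledge neither version has been answered. Borisov and Sapir remark at the end of their paper that their groups embed in the wreath product of a linear group with $\ZZ$, which is itself not residually finite. One may therefore also ask which subgroups of that wreath product are residually finite.

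By a \emph{cyclic extension} we mean a group $G=N\rtimes\langle t\rangle$ with $t$ of infinite order. We write $\sigma(x)=txt^{-1}$ for $x\in N$. The extension is \emph{finitely based} if it is an HNN extension
\begin{equation}\label{eq:HNN}
 G=\langle H,t\mid tat^{-1}=\varphi(a)\ \ (a\in A)\rangle,
\end{equation}
where $H\le N$ is finitely generated and $\varphi\colon A\to B$ is an isomorphism between subgroups of $H$. It is \emph{ascending} if $A=H$ or $B=H$. Every finitely presented cyclic extension is finitely based (Theorem~\ref{thm:BS}).

We answer the finitely presented version of the question positively.

\begin{theorem}[Residual finiteness theorem]\label{thm:main}
Let $G=N\rtimes\langle t\rangle$ be finitely presented, or more generally finitely based. Suppose that $N$ embeds in $\GL_n(R)$ for some $n$ and some reduced commutative ring $R$. Then $G$ is residually finite. If $R$ contains $\QQ$, then $G$ is also virtually torsion-free.
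\end{theorem}

Since $R$ may be an infinite product of fields, the theorem reaches well beyond kernels that are linear over a field.

\begin{corollary}\label{cor:intro}
The following groups are residually finite:
\begin{enumerate}
\item every finitely presented subgroup of the unrestricted wreath product $\GL_n(K)\Wr\ZZ$, where $K$ is a field;
\item every finitely based cyclic extension of a group whose finitely generated subgroups are linear of bounded degree;
\item every finitely based cyclic extension of a group whose finitely generated subgroups are residually free.
\end{enumerate}
\end{corollary}

The ascending case of (ii) is the theorem of Borisov and Sapir. The finitely generated version of the question has a negative answer, already over $\CC$.

\begin{theorem}[Finite generation does not suffice]\label{thm:counter}
There is a $4$-generator group $N\rtimes\ZZ$ that is not residually finite, although $N$ is a group of unipotent complex matrices and is nilpotent of class $3$.
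\end{theorem}

Theorem~\ref{thm:main} is deduced from a description of the elements that survive in finite quotients, valid with no linearity hypothesis on $N$. Recall that the upper Banach density of $J\subseteq\ZZ$ is
\[
 d^*(J)=\limsup_{m\to\infty}\ \max_{a\in\ZZ}\frac{|J\cap[a,a+m)|}{m}.
\]
We call $J$ \emph{large} if $d^*(J)>0$. For a representation $\rho$ of $N$ and an element $g\in N$, put
\[
 J(\rho,g)=\{j\in\ZZ:\rho(\sigma^jg)\ne1\}.
\]

\begin{theorem}[Density criterion]\label{thm:density}
Let $G=N\rtimes\langle t\rangle$ be finitely based, and let $g\in N$. Then $g$ has nontrivial image in some finite quotient of $G$ if and only if $J(\rho,g)$ is large for some finite-dimensional representation $\rho$ of $N$ over a field.
\end{theorem}

Our approach comes from difference algebra. The representations of $N$ are the sequence solutions of a finite system of difference equations, and finite quotients of $G$ arise from periodic solutions over finite fields. In their recent proof of the ascending chain condition for radical well-mixed difference ideals, Li and Wang \cite{LiWang} control such an infinite-dimensional solution space by Noetherian induction inside one fixed truncation. The induction reduces to an irreducible locus, on which generic freeness makes the shift flat and going-down lifts prime ideals. Our proof resembles this scheme, with two differences. The property carried through the induction is positive density of visits. Also, the flat lifting is performed over a ring of integers, where it transports dominance of the shift to characteristic $p$. Their theorem does not apply here, since our difference ideals need not be well-mixed.

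Several ingredients have the following sources. Passing from Frobenius-twisted points to finite quotients is the idea of Borisov and Sapir. Ovchinnikov, Pogudin and Scanlon \cite{OPS} showed that a consistent system of difference equations has a skew-periodic solution, and combined this with the theorems of Hrushovski and Varshavsky. The special case $J(\rho,g)=\ZZ$ of Theorem~\ref{thm:density} could also be derived from their arguments. Noetherian induction along sets of positive Banach density was used for orbits of a single map by Bell, Ghioca and Tucker \cite{BGT}.

Section~\ref{sec:schemes} sets up the representation schemes. The induction is carried out in Section~\ref{sec:induction}. Section~\ref{sec:flat} reduces its output modulo $p$ and proves Theorem~\ref{thm:density}. Section~\ref{sec:tree} treats normal subgroups acting on the Bass--Serre tree, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:intro}. Section~\ref{sec:examples} contains the proof of Theorem~\ref{thm:counter} and some open questions.

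\section{Representation schemes and their truncations}\label{sec:schemes}

We first recall the splitting theorem of Bieri and Strebel \cite[Theorem~A]{BieriStrebel}.

\begin{theorem}[Bieri--Strebel]\label{thm:BS}
If $G=N\rtimes\langle t\rangle$ is finitely presented, or more generally of type $\mathrm{FP}_2$, then $G$ has a decomposition \eqref{eq:HNN} in which $H$, $A$ and $B$ are finitely generated subgroups of $N$.
\end{theorem}

Until the end of Section~\ref{sec:main}, $G$ is given by \eqref{eq:HNN} and $S$ is a finite generating set of $H$. For $s\in S$ and $j\in\ZZ$, the letter $s_j$ stands for $\sigma^j(s)$. Let $\mathcal R$ consist of all relators of $H$, written in the letters $s_0$, together with one word for each $a\in A$ saying that $a$, written in the letters $s_1$, equals $\varphi(a)$, written in the letters $s_0$.

\begin{lemma}[Presentation of the kernel]\label{lem:presentation}
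The group $N$ is presented by the generators $s_j$ $(s\in S,\ j\in\ZZ)$ and all index shifts of the words in $\mathcal R$.
\end{lemma}
\begin{proof}
Let $\widehat N$ be the group with this presentation. Shifting indices is an automorphism of $\widehat N$. In the corresponding semidirect product $\widehat N\rtimes\langle t\rangle$ we can eliminate $s_j=t^js_0t^{-j}$ for $j\ne0$, and what remains is \eqref{eq:HNN}. The resulting isomorphism with $G$ respects the maps to $\ZZ$, so it sends $\widehat N$ onto $N$.
\end{proof}

Fix $n$, and let $V=(\GL_n)^S$, an affine scheme of finite type over $\ZZ$. Let $X_1\subseteq V^2$ be the closed subscheme on which every word of $\mathcal R$ evaluates to the identity matrix. By Hilbert's basis theorem, finitely many equations define $X_1$, even if $H$ is not finitely presented. For $m\ge1$ the \emph{$m$-th truncation} is the closed subscheme
\[
 X_m=\{(x_0,\dots,x_m)\in V^{m+1}:(x_j,x_{j+1})\in X_1\text{ for }0\le j<m\}.
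\]
By Lemma~\ref{lem:presentation}, a representation $\rho\colon N\to\GL_n(K)$ is the same as a sequence $(x_j)_{j\in\ZZ}$ in $V(K)$ with $(x_j,x_{j+1})\in X_1(K)$ for all $j$. Here $x_j=(\rho(s_j))_{s\in S}$, and replacing $\rho$ by $\rho\sigma$ shifts the sequence. For $h,d\ge1$ there are two projections $\pi_0,\pi_d\colon X_{h+d}\to X_h$, given by
\[
 \pi_0(x_0,\dots,x_{h+d})=(x_0,\dots,x_h),\qquad
 \pi_d(x_0,\dots,x_{h+d})=(x_d,\dots,x_{h+d}).
\]
A word $w$ in the letters $s_j$ with $0\le j\le h$ defines a morphism $X_h\to\GL_n$. We denote by $U_w\subseteq X_h$ the open set where its value is not the identity.

\begin{definition}
A representation $\rho$ of $N$ is \emph{periodic} if it is defined over a finite field and $\rho\sigma^m=\rho$ for some $m\ge1$.
\end{definition}

\begin{lemma}[Finite quotients]\label{lem:quotient}
If $\rho$ is periodic, then $G$ has a normal subgroup $G_\rho$ of finite index with $G_\rho\cap N\subseteq\ker\rho$.
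\end{lemma}
\begin{proof}
Let $\rho$ take values in $\GL_n(\FF_q)$ and have period $m$. Send $x\in N$ to $(\rho(\sigma^jx))_{j\in\ZZ/m}$, and send $t$ to the cyclic shift of coordinates. This defines a homomorphism $G\to\GL_n(\FF_q)\wr\ZZ/m$. Take its kernel for $G_\rho$.
\end{proof}

\begin{lemma}[Closing a twisted segment]\label{lem:closing}
Let $\Phi$ be a field automorphism of $\Fbar_p$, acting on matrices entrywise. Suppose that $z=(z_0,\dots,z_{h+d})\in X_{h+d}(\Fbar_p)$ satisfies $\pi_d(z)=\Phi(\pi_0(z))$. Then there is a periodic representation of $N$ in characteristic $p$ whose sequence satisfies $x_j=z_j$ for $0\le j\le h+d$.
\end{lemma}
\begin{proof}
Put $x_{r+kd}=\Phi^k(z_r)$ for $0\le r<d$ and $k\in\ZZ$. Then $x_{j+d}=\Phi(x_j)$ for all $j$. By hypothesis $z_{j+d}=\Phi(z_j)$ for $0\le j\le h$, so induction on $j$ gives $x_j=z_j$ for $0\le j\le h+d$. Every pair $(x_j,x_{j+1})$ is thus the image of a pair $(z_r,z_{r+1})$, with $0\le r<d$, under a power of $\Phi$. It lies in $X_1$, because $X_1$ is defined over $\ZZ$. Finally, the entries of $z$ lie in a finite field. This field is preserved by $\Phi$, and $\Phi$ has some finite order $e$ on it. Hence $(x_j)$ has period $de$.
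\end{proof}

\section{Noetherian induction in a fixed truncation}\label{sec:induction}

Upper Banach density is translation invariant and subadditive. In particular, if a finite union of sets is large, one of them is large. The next two lemmas are elementary; compare \cite{BGT}.

\begin{lemma}[Returns]\label{lem:returns}
If $J\subseteq\ZZ$ is large, then $J\cap(J-d)$ is large for some $d\ge1$.
\end{lemma}
\begin{proof}
Let $\delta=d^*(J)$, and choose $m$ with $m\delta>1$. Take intervals $I_r$ with $|I_r|\to\infty$ in which the proportion of elements of $J$ tends to $\delta$. The proportion of elements of $J-a$ has the same limit for each fixed $a$. Moreover,
\[
 |I_r|\ \ge\sum_{0\le a<m}|I_r\cap(J-a)|-\sum_{0\le a<b<m}|I_r\cap(J-a)\cap(J-b)|.
\]
Since $m\delta>1$, some set $(J-a)\cap(J-b)$ with $a<b$ is large. Take $d=b-a$.
\end{proof}

\begin{lemma}[Minimal closed set]\label{lem:minimal}
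Let $(y_j)_{j\in J}$ be a family of points of a Noetherian topological space, indexed by a large set $J$. There is an irreducible closed subset $Z$ such that $\{j\in J:y_j\in Z\}$ is large, while $\{j\in J:y_j\in Z'\}$ is not large for any closed $Z'\subsetneq Z$.
\end{lemma}
\begin{proof}
The whole space is visited along a large set. Choose $Z$ minimal among the closed subsets with this property. It is nonempty. If it were the union of two proper closed subsets, one of them would be visited along a large set.
\end{proof}

\begin{definition}\label{def:pair}
Let $k$ be an algebraically closed field, and let $w$ be a word in the letters $s_j$ with $0\le j\le h$. A \emph{recurrent pair} for $w$ over $k$ consists of an irreducible closed subset $Z\subseteq(X_h)_k$ and an irreducible locally closed subset $C\subseteq(X_{h+d})_k$, for some $d\ge1$, such that $Z$ meets $U_w$ and both $\pi_0$ and $\pi_d$ map $C$ dominantly to $Z$.
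\end{definition}

\begin{proposition}[Existence of a recurrent pair]\label{prop:pair}
Let $g\in N$ be represented by such a word $w$, and let $\rho\colon N\to\GL_n(K)$ be a representation for which $J=J(\rho,g)$ is large. Then $w$ has a recurrent pair over the algebraic closure $k$ of the prime field of $K$.
\end{proposition}
\begin{proof}
Enlarge $K$ so that it contains $k$, and let $(x_j)$ be the sequence of $\rho$. The $K$-point $(x_j,\dots,x_{j+h})$ of $X_h$ determines a point $v_j$ of the scheme $(X_h)_k$. We have $v_j\in U_w$ exactly when $j\in J$.

Apply Lemma~\ref{lem:minimal} to $(v_j)_{j\in J}$. We obtain an irreducible closed set $Z$ for which
\[
 J_1=\{j\in J:v_j\in Z\}
\]
is large. As $J_1$ is nonempty, $Z$ meets $U_w$. By Lemma~\ref{lem:returns}, the set $J_2=J_1\cap(J_1-d)$ is large for some $d\ge1$.

For $j\in J_2$, the $K$-point $(x_j,\dots,x_{j+h+d})$ determines a point $u_j$ of the closed subset $\pi_0^{-1}(Z)\cap\pi_d^{-1}(Z)$ of $(X_{h+d})_k$. Apply Lemma~\ref{lem:minimal} in this closed subset. We obtain an irreducible closed set $C$ for which $J_3=\{j\in J_2:u_j\in C\}$ is large.

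The closure of $\pi_0(C)$ is contained in $Z$ and contains $v_j$ for all $j\in J_3$. The closure of $\pi_d(C)$ is contained in $Z$ and contains $v_j$ for all $j\in J_3+d$. Both $J_3$ and $J_3+d$ are large subsets of $J$. By the minimality of $Z$, both closures equal $Z$.
\end{proof}

\begin{remark}\label{rem:fixed}
The set $Z$ is found inside the single Noetherian scheme $(X_h)_k$, before the return time $d$ is chosen. Any failure of dominance in the longer truncation $X_{h+d}$ produces a smaller closed set in the same $(X_h)_k$. In the same way, the boundary equation in \cite[Lemma~4.3 and Theorem~4.4]{LiWang} lies in the truncated ring where the induction takes place.
\end{remark}

\section{Flat reduction and periodic representations}\label{sec:flat}

In characteristic zero a recurrent pair need not carry any periodic sequence, as the equation $x_{j+1}=x_j+1$ illustrates. We therefore move the pair to characteristic $p$. As in \cite[Lemmas~3.1 and~4.3]{LiWang}, the tools are generic freeness and going-down for flat maps \cite[Theorem~14.4 and Lemma~10.11]{Eisenbud}.

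\begin{lemma}[Dominance in a flat fibre]\label{lem:going-down}
Let $\pi\colon\mathcal C\to\mathcal Z$ be a flat morphism of schemes of finite type over a Noetherian ring $\mathcal O$. Let $\mathfrak p$ be a maximal ideal of $\mathcal O$ such that the fibres $\mathcal C_{\mathfrak p}$ and $\mathcal Z_{\mathfrak p}$ are irreducible (in particular nonempty). Then $\mathcal C_{\mathfrak p}\to\mathcal Z_{\mathfrak p}$ is dominant.
\end{lemma}
\begin{proof}
Let $\gamma$ and $\zeta$ be the generic points of the two fibres. The point $\pi(\gamma)$ is a specialization of $\zeta$. Going-down gives a point $\gamma'\in\mathcal C$ that specializes to $\gamma$ and satisfies $\pi(\gamma')=\zeta$. Since $\zeta$ lies over $\mathfrak p$, so does $\gamma'$. Hence $\gamma'=\gamma$.
\end{proof}

\begin{proposition}[Reduction of a recurrent pair]\label{prop:reduction}
If $w$ has a recurrent pair over $\Qbar$, then it has one over $\Fbar_p$ for every sufficiently large prime $p$.
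\end{proposition}
\begin{proof}
Let $(Z,C)$ be the pair. Replacing $C$ by its closure, we may assume that it is closed. Choose a number field over which $Z$ and $C$ are defined, and let $\mathcal O$ be its ring of integers. Let $\mathcal Z\subseteq(X_h)_{\mathcal O}$ and $\mathcal C\subseteq(X_{h+d})_{\mathcal O}$ be the closures of $Z$ and $C$, with their reduced structures. These are integral affine schemes with geometrically irreducible generic fibres. The maps $\pi_0,\pi_d\colon\mathcal C\to\mathcal Z$ are dominant, so their pullbacks on coordinate rings are injective.

By generic freeness, for $i\in\{0,d\}$ there is a nonzero function $b_i$ on $\mathcal Z$ such that $\pi_i$ is flat over the locus $b_i\ne0$. Since $Z$ meets $U_w$, some entry $f$ of the matrix $w-1$ is a nonzero function on $\mathcal Z$. Let $\mathcal C^\circ\subseteq\mathcal C$ be the open set on which
\[
 \pi_0^*(fb_0)\cdot\pi_d^*(b_d)
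\]
does not vanish. It is nonempty because $\mathcal C$ is integral. Both projections are flat on $\mathcal C^\circ$, and $\pi_0(\mathcal C^\circ)\subseteq U_w$.

The generic fibres of $\mathcal C^\circ$ and $\mathcal Z$ are geometrically irreducible. Therefore so are the fibres $\mathcal C^\circ_{\mathfrak p}$ and $\mathcal Z_{\mathfrak p}$, for all but finitely many maximal ideals $\mathfrak p$ of $\mathcal O$ \cite[Th\'eor\`eme~9.7.7]{EGA}. For such $\mathfrak p$, Lemma~\ref{lem:going-down} shows that both projections $\mathcal C^\circ_{\mathfrak p}\to\mathcal Z_{\mathfrak p}$ are dominant. They remain dominant after extending $\mathcal O/\mathfrak p$ to its algebraic closure, and the two geometric fibres form a recurrent pair. Every sufficiently large prime lies below such a $\mathfrak p$.
\end{proof}

The deep external input is the following theorem of Hrushovski \cite[Corollary~1.2]{Hrushovski}, which we state in the form proved by Varshavsky \cite[Theorem~0.1]{Varshavsky}.

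\begin{theorem}[Hrushovski, Varshavsky]\label{thm:HV}
Let $Z$ and $C$ be irreducible schemes of finite type over $\Fbar_q$, with $Z$ defined over $\FF_q$. Let $c_1,c_2\colon C\to Z$ be dominant morphisms, and let $\operatorname{Fr}_q$ be the geometric Frobenius of $Z$. For every sufficiently large $m$ there is $z\in C(\Fbar_q)$ with $c_2(z)=\operatorname{Fr}_q^m(c_1(z))$.
\end{theorem}

\begin{theorem}[Periodic representations]\label{thm:periodic}
Let $g\in N$, and let $\rho\colon N\to\GL_n(K)$ be a representation for which $J(\rho,g)$ is large. Then there is a periodic representation $\rho'$ of degree $n$ with $\rho'(g)\ne1$. If $K$ has characteristic zero, the characteristic of $\rho'$ can be any sufficiently large prime.
\end{theorem}
\begin{proof}
Replacing $g$ by $\sigma^a(g)$ translates $J(\rho,g)$, and $\rho'\sigma^a$ is periodic whenever $\rho'$ is. So we may assume that $g$ is represented by a word $w$ in the letters $s_j$ with $0\le j\le h$, for some $h\ge1$.

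Proposition~\ref{prop:pair} gives a recurrent pair for $w$ over the algebraic closure of the prime field of $K$. If that field is $\Qbar$, apply Proposition~\ref{prop:reduction}. In either case we have a recurrent pair $(Z,C)$ over some $\Fbar_p$, and in characteristic zero we may take any large $p$. Replace $C$ by $C\cap\pi_0^{-1}(U_w)$. This is a nonempty open subset of $C$, so both projections remain dominant.

The closed subvariety $Z$ of $(X_h)_{\Fbar_p}$ is defined over some $\FF_q$, and its geometric Frobenius raises matrix entries to the $q$-th power. Theorem~\ref{thm:HV} yields $z\in C(\Fbar_p)$ with $\pi_d(z)=\Phi(\pi_0(z))$, where $\Phi(c)=c^{q^m}$. Lemma~\ref{lem:closing} extends $z$ to a periodic representation $\rho'$. Since $\pi_0(z)\in U_w$, we have $\rho'(g)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
If $J(\rho,g)$ is large, Theorem~\ref{thm:periodic} and Lemma~\ref{lem:quotient} give a finite quotient in which $g$ survives. Conversely, suppose that $g$ survives in a finite quotient $Q$. Then so does each conjugate $\sigma^j(g)$. The regular representation of $Q$ thus gives a representation $\rho$ of $N$ with $J(\rho,g)=\ZZ$.
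\end{proof}

\section{Normal subgroups and the Bass--Serre tree}\label{sec:tree}

If $N$ is linear over a field, Theorem~\ref{thm:density} already shows that $G$ is residually finite. Over a general reduced ring, each residue field might detect only a sparse set of shifts of a given element. We shall exclude this with a standard property of groups acting on trees, proved here in the form we need.

In this section we assume that $A\ne H$ and $B\ne H$. Let $T$ be the Bass--Serre tree of \eqref{eq:HNN} \cite{Serre}. Its vertex set is $G/H$, and the kernel of the action of $G$ is
\[
 \core(H)=\bigcap_{x\in G}xHx^{-1}.
\]
The \emph{height} of a vertex $xH$ is the image of $x$ in $G/N=\ZZ$. The group $N$ preserves height and is transitive on the vertices of each height. Every vertex has $[H:B]\ge2$ neighbours one step higher and $[H:A]\ge2$ neighbours one step lower. Its stabilizer lies in $N$ and is transitive on each of these two sets of neighbours.

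An element without a fixed vertex is \emph{hyperbolic}. It preserves exactly one line, its \emph{axis}. If two elements each fix a vertex but have no common fixed vertex, their product is hyperbolic \cite[Chapter~I, \S\S6.4--6.5]{Serre}.

\begin{lemma}[Minimality]\label{lem:tree-minimal}
The only nonempty $N$-invariant subtree of $T$ is $T$. In particular, $N$ preserves no line.
\end{lemma}
\begin{proof}
An invariant subtree containing one vertex of height $j$ contains all of them. Let $v$ have height greater than $j$. From two distinct lower neighbours of $v$, descend step by step to height $j$. Together the two descents form a path through $v$ without backtracking, so $v$ lies on the geodesic between two vertices of height $j$. Vertices of smaller height are treated symmetrically. Finally, $T$ is not a line, since every vertex has at least four neighbours.
\end{proof}

\begin{lemma}[Hyperbolic elements]\label{lem:hyperbolic}
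A normal subgroup $M$ of $N$ that is not contained in $\core(H)$ contains a hyperbolic element.
\end{lemma}
\begin{proof}
Take $m\in M$ acting nontrivially on $T$. We may suppose that $m$ is not hyperbolic, so that its fixed subtree $F$ is nonempty and proper. Choose adjacent vertices $u\in F$ and $v\notin F$, and an element $x$ of the stabilizer of $v$ with $xu\ne u$. The subtrees $F$ and $xF$ lie in different components of $T\setminus\{v\}$. Hence $m\cdot xmx^{-1}\in M$ is hyperbolic.
\end{proof}

\begin{proposition}[Intersections]\label{prop:intersection}
If $M$ and $M'$ are normal subgroups of $N$, neither contained in $\core(H)$, then $M\cap M'$ is not contained in $\core(H)$.
\end{proposition}
\begin{proof}
Otherwise $[M,M']\subseteq M\cap M'$ acts trivially on $T$. By Lemma~\ref{lem:hyperbolic} there are hyperbolic elements $m\in M$ and $m'\in M'$, with axes $\ell$ and $\ell'$. For every $x\in N$, the actions of $m'$ and $xmx^{-1}$ on $T$ commute. Therefore $m'$ preserves the axis $x\ell$ of $xmx^{-1}$, and so $x\ell=\ell'$. It follows that $\ell$ is $N$-invariant, contradicting Lemma~\ref{lem:tree-minimal}.
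\end{proof}

\section{The residual finiteness theorem}\label{sec:main}

We return to an arbitrary decomposition \eqref{eq:HNN}, and assume that $N\le\GL_n(R)$ with $R$ reduced. For a prime ideal $\mathfrak p$ of $R$, let $\rho_{\mathfrak p}\colon N\to\GL_n(\Frac(R/\mathfrak p))$ be the induced representation. The primes of $R$ intersect in zero, so every nontrivial element of $N$ is detected by some $\rho_{\mathfrak p}$.

\begin{lemma}[Finitely many primes for the base]\label{lem:base}
There are primes $\mathfrak p_1,\dots,\mathfrak p_r$ of $R$ such that every nontrivial element of $H$ is detected by some $\rho_{\mathfrak p_i}$.
\end{lemma}
\begin{proof}
The entries of the matrices in $H$ generate a finitely generated subring $R_H\subseteq R$. This ring is reduced and Noetherian, so it has finitely many minimal primes $\mathfrak q_1,\dots,\mathfrak q_r$, and they intersect in zero. The localization of $R$ at $R_H\setminus\mathfrak q_i$ is nonzero. Any of its primes gives a prime $\mathfrak p_i$ of $R$ whose contraction to $R_H$ is contained in $\mathfrak q_i$, hence equal to it.
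\end{proof}

\begin{proposition}[Detection along a large set]\label{prop:detect}
For every $g\in N\setminus\{1\}$ there are a field $K$ and a representation $\rho\colon N\to\GL_n(K)$ such that $J(\rho,g)$ is large. If $\QQ\subseteq R$, then $K$ can be chosen of characteristic zero.
\end{proposition}
\begin{proof}
Suppose first that the extension is ascending or that $g\in\core(H)$. We claim that $\sigma^j(g)\in H$ for all $j$ in a half-line $\Lambda\subseteq\ZZ$. If $A=H$, then $\sigma(H)\subseteq H$ and $N=\bigcup_j\sigma^{-j}(H)$, so this holds for all large $j$. The case $B=H$ is symmetric. If $g\in\core(H)$, it holds for every $j$. By Lemma~\ref{lem:base},
\[
 \Lambda\subseteq J(\rho_{\mathfrak p_1},g)\cup\dots\cup J(\rho_{\mathfrak p_r},g),
\]
and one of the sets on the right is large.

Now suppose that $A\ne H$, $B\ne H$ and $g\notin\core(H)$. Let $M_j$ be the normal closure of $\sigma^j(g)$ in $N$. Since $\core(H)$ is normal in $G$, it contains none of the $M_j$. By Proposition~\ref{prop:intersection} and induction, for every $L\ge0$ there is a nontrivial element
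\[
 y_L\in M_0\cap\dots\cap M_L.
\]
Choose a prime of $R$ whose representation $\rho_L\colon N\to\GL_n(K_L)$ detects $y_L$. If $\rho_L$ killed $\sigma^j(g)$ for some $0\le j\le L$, it would kill $M_j$ and hence $y_L$. Thus $\{0,\dots,L\}\subseteq J(\rho_L,g)$. Let $K$ be the ultraproduct of the fields $K_L$ along a nonprincipal ultrafilter, and let $\rho\colon N\to\GL_n(K)$ be the representation induced by the $\rho_L$. Then $J(\rho,g)$ contains every $j\ge0$.

If $\QQ\subseteq R$, all the fields used above have characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:BS}, we may assume that $G$ is finitely based. An element outside $N$ survives in a finite quotient of $G/N\cong\ZZ$. A nontrivial element of $N$ survives in a finite quotient by Proposition~\ref{prop:detect} and Theorem~\ref{thm:density}. Hence $G$ is residually finite.

Assume now that $\QQ\subseteq R$. By Lemma~\ref{lem:base}, $H$ is a finitely generated linear group in characteristic zero. It is virtually torsion-free by Selberg's lemma \cite{Selberg}, so only finitely many primes occur as orders of its elements. Let $e$ be their product. The Noetherian scheme $Y=(X_1)_{\ZZ[1/e]}$ has finitely many connected components. A periodic representation of degree $n$, in a characteristic not dividing $e$, determines the point $(x_0,x_1)$ of $Y$. For each component containing such a point, choose one such representation $\rho$. Let $G_0$ be the intersection of the corresponding subgroups $G_\rho$ of Lemma~\ref{lem:quotient}. It is normal and of finite index in $G$.

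Let $g\in H$ have prime order $\ell$. The relators of $H$ hold on $Y$, so $g$ defines a matrix of functions on $Y$ whose $\ell$-th power is the identity. The matrix
\[
 \ell^{-1}(1+g+\dots+g^{\ell-1})
\]
is idempotent. Its rank is therefore locally constant on $Y$, and it equals $n$ exactly at the points where $g=1$. Thus the locus $g\ne1$ is a union of connected components of $Y$. By Proposition~\ref{prop:detect} and Theorem~\ref{thm:periodic}, $g$ is detected by a periodic representation of degree $n$ in a characteristic not dividing $e$. It is then also detected by the representation chosen in the same component. Hence $g\notin G_0$.

Every element of finite order in an HNN extension is conjugate into the base group. So $G_0$ has no element of prime order, and it is torsion-free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
(i) The base of the wreath product is $\GL_n(K^{\ZZ})$, and the ring $K^{\ZZ}$ is reduced. A finitely presented subgroup $G$ either lies in the base or is a cyclic extension of its intersection with the base. Apply Theorem~\ref{thm:main} to $G\times\ZZ$ in the first case and to $G$ in the second.

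(ii), (iii) Write the countable kernel $N$ as an increasing union of finitely generated subgroups $N_i$. There is an $n$ such that each $N_i$ embeds in $\GL_n(R_i)$ with $R_i$ reduced. In (ii) this is the hypothesis. In (iii) take $n=2$, since a finitely generated residually free group embeds in a direct power of $\SL_2(\ZZ)$. A nonprincipal ultraproduct $R$ of the rings $R_i$ is reduced, and the embeddings of the $N_i$ induce an embedding of $N$ in $\GL_n(R)$. Now Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples and concluding remarks}\label{sec:examples}

We now prove Theorem~\ref{thm:counter}. As in Hall's central extensions \cite{Hall}, we prescribe which commutators of shifted generators vanish. The difficulty is to keep the kernel linear. For this we use an aperiodic colouring of $\ZZ$, obtained by the lacunarity argument of Katznelson \cite{Katznelson}.

\begin{lemma}[A colouring]\label{lem:colour}
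There is a map $c\colon\ZZ\to\{0,1,2,3\}$ such that $c(i)\ne c(i+k)$ whenever $k\ne0$ and $2k^2+1$ is a square.
\end{lemma}
\begin{proof}
The positive values of $k$ are given by $(3+2\sqrt2)^m=a_m+k_m\sqrt2$ with $m\ge1$. They satisfy $k_1=2$, $k_2=12$ and $k_{m+1}=6k_m-k_{m-1}\ge5k_m$. We choose nested closed intervals $I_m$ of length $1/(2k_m)$ such that the fractional part of $k_m\theta$ lies in $[\frac14,\frac34]$ for all $\theta\in I_m$. Start with $I_1=[\frac18,\frac38]$. Given $I_m$, the interval $k_{m+1}I_m$ has length at least $\frac52$. It therefore contains an integer translate of $[\frac14,\frac34]$, which determines $I_{m+1}$.

Take $\theta\in\bigcap_mI_m$, and put $c(i)=\lfloor4\{i\theta\}\rfloor$, where braces denote the fractional part. If $c(i)=c(i+k)$, then the distance from $k\theta$ to $\ZZ$ is less than $\frac14$. This excludes $k=\pm k_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
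For integers $i,j,l$ define
\[
 f(i,j,l)=\bigl((l-i)^2-2(j-i)^2-1\bigr)^2+\delta_{c(i),c(j)}.
\]
Both summands are nonnegative. By Lemma~\ref{lem:colour},
\begin{equation}\label{eq:zero}
 f(i,j,l)=0\iff(l-i)^2-2(j-i)^2=1\ \text{ and }\ j\ne i.
\end{equation}
Thus the zero set of $f$ is invariant under simultaneous translation of $i,j,l$, although $f$ need not be. The first summand is a polynomial and the second involves only four colours, so we can write
\[
 f(i,j,l)=\sum_{\nu=1}^r\alpha_\nu(i)\beta_\nu(j)\gamma_\nu(l)
\]
with integer-valued functions $\alpha_\nu,\beta_\nu,\gamma_\nu$. We include among the triples $(\alpha_\nu,\beta_\nu,\gamma_\nu)$ the constant triples $(1,1,0)$ and $(0,1,1)$, which do not change the sum.

Choose algebraically independent complex numbers $u_i,v_i,w_i$ for $i\in\ZZ$. Consider block matrices of size $n=2r+2$, with diagonal blocks of sizes $1,r,r,1$. Define three families of matrices, each with a single nonzero block:
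\begin{align*}
 P_i&\ \text{ has the row }u_i(\alpha_\nu(i))_\nu\text{ in block }(1,2),\\
 Q_j&\ \text{ has the diagonal matrix }v_j\operatorname{diag}(\beta_\nu(j))_\nu\text{ in block }(2,3),\\
 W_l&\ \text{ has the column }w_l(\gamma_\nu(l))_\nu\text{ in block }(3,4).
\end{align*}
The two constant triples ensure that all $P_iQ_j$ and $Q_jW_l$ are nonzero. The matrix $P_iQ_jW_l$ has the entry $u_iv_jw_lf(i,j,l)$ in position $(1,n)$ and zeros elsewhere. Every other product of two or more of these matrices is zero.

Let $D$ be the unital ring that they generate. It is spanned over $\ZZ$ by
\[
 1,\quad P_i,\quad Q_j,\quad W_l,\quad P_iQ_j,\quad Q_jW_l,\quad P_iQ_jW_l\ \ \bigl(f(i,j,l)\ne0\bigr).
\]
These are nonzero integer matrices multiplied by distinct monomials in the $u_i,v_i,w_i$, so they form a $\ZZ$-basis. By \eqref{eq:zero}, adding $1$ to all indices permutes this basis and preserves its multiplication table. It therefore defines a ring automorphism $\sigma$ of $D$.

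Let $N\le\GL_n(\CC)$ be generated by the elements
\[
 a_i=1+P_i,\qquad b_i=1+Q_i,\qquad e_i=1+W_i\qquad(i\in\ZZ).
\]
This group is unipotent of class at most $3$, and $\sigma$ restricts to an automorphism of it. The corresponding group $G=N\rtimes\langle t\rangle$ is generated by $a_0,b_0,e_0,t$. With $[x,y]=xyx^{-1}y^{-1}$, multiplying out gives $[a_i,b_j]=1+P_iQ_j$ and
\[
 [[a_i,b_j],e_l]=1+P_iQ_jW_l.
\]
Since $f(0,0,1)=1$, the element $g=[[a_0,b_0],e_1]$ is nontrivial. In particular, $N$ has class exactly $3$.

Consider any finite quotient of $G$, and let $d$ be the order of the image of $t$. The unit $3+2\sqrt2$ has finite order modulo $d$ in $\ZZ[\sqrt2]$. So there is $m\ge1$ such that $(3+2\sqrt2)^m=l+j\sqrt2$ with $l\equiv1$ and $j\equiv0\pmod d$. Here $l^2-2j^2=1$ and $j\ne0$, so $[[a_0,b_j],e_l]=1$ by \eqref{eq:zero}. In the finite quotient, $b_j$ has the same image as $b_0$, and $e_l$ has the same image as $e_1$. Hence $g$ has trivial image, and $G$ is not residually finite.
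\end{proof}

The next example shows that the bound on the degree in Corollary~\ref{cor:intro}(ii) is necessary.

\begin{example}\label{ex:BS}
The Baumslag--Solitar group $\langle a,t\mid ta^2t^{-1}=a^3\rangle$ is finitely presented and not residually finite \cite{BaumslagSolitar}. Its kernel $N$ is an increasing union of copies of the groups
\[
 N_m=\langle a_0,\dots,a_m\mid a_{j+1}^2=a_j^3\ \ (0\le j<m)\rangle.
\]
A nontrivial power of $a_0$ is central in $N_m$, and the quotient by it is a tree product of finite groups, hence virtually free. So $N_m$ is virtually the direct product of a free group with $\ZZ$, and is linear. Thus every finitely generated subgroup of $N$ is linear. Corollary~\ref{cor:intro}(ii) shows that the least degree of a faithful representation of $N_m$, over any field, tends to infinity with $m$.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} also holds when $G$ is finitely presented and $G/N$ is only virtually cyclic. If the quotient is infinite, apply the theorem to a subgroup of finite index. If it is finite, apply the theorem to $N\times\ZZ$. The groups in Theorem~\ref{thm:main} are Hopfian, and the finitely presented ones have solvable word problem, by the standard consequences of residual finiteness.
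\end{remark}

\begin{remark}
Three questions remain. First, we do not know whether $R$ may have nilpotent elements in Theorem~\ref{thm:main}. Second, the period in Theorem~\ref{thm:periodic} depends on $g$, so the proof does not show that $G$ is virtually residually $p$ for some prime $p$. Third, the argument uses the cyclic quotient both in the Bieri--Strebel splitting and in Lemma~\ref{lem:closing}, and it says nothing about finitely presented extensions of linear groups by $\ZZ^2$.
\end{remark}

\end{document}
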